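\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bt}{\mathbb T}
\newcommand{\toH}{\twoheadrightarrow}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}

\title{A short proof of the Reynolds limit for a micropolar fluid\\
in a thin domain with a rough slip boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boukrouche and Paoli proved that the unsteady flow of a micropolar fluid in a
plane channel, whose thickness and roughness are of order $\e$, converges as
$\e\to0$ to a limit described by cell problems and a Reynolds equation. We give
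a short proof under the same assumptions. The limit problem is solved first.
Its solution is then compared with time averages of the flow through one
stability estimate for the steady Stokes system. In this comparison,
compactness is applied only to test functions. We need no a priori bound for
the pressure, no study of its two-scale limit and no time-dependent two-scale
compactness theorem. The proof also shows that the time averages of the pressure
converge strongly.
\end{abstract}

\section{Introduction}

Eringen's micropolar model \cite{Er} describes a viscous fluid carrying small
rigid particles which can spin independently of the surrounding flow; see
\cite{Lu} for its mathematical theory. The spin matters most in narrow gaps,
which makes the model relevant to lubrication. In two dimensions the velocity
$u^\e$, the pressure $p^\e$ and the micro-rotation $\omega^\e$ obey
\begin{equation}\label{system}
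\begin{aligned}
\partial_tu^\e-(\nu+\nu_r)\Delta u^\e+(u^\e\cdot\nabla)u^\e+\nabla p^\e
 &=2\nu_r\rot\omega^\e+f^\e,\qquad \dv u^\e=0,\\
\partial_t\omega^\e-\alpha\Delta\omega^\e+(u^\e\cdot\nabla)\omega^\e
 +4\nu_r\omega^\e&=2\nu_r\rot u^\e+g^\e.
\end{aligned}
\end{equation}
Here $\nu,\nu_r,\alpha>0$, $\rot u=\partial_{z_1}u_2-\partial_{z_2}u_1$ and
$\rot\omega=(\partial_{z_2}\omega,-\partial_{z_1}\omega)$. We take $0<t<T$ and
$z$ in
\[
\Om^\e=\{0<z_1<L,\ 0<z_2<\e h^\e(z_1)\},\qquad h^\e(z_1)=h(z_1,z_1/\e).
\]

This domain is the unrolled cross section of a journal bearing, so all fields
are $L$-periodic in $z_1$. The fluid adheres to the moving shaft
$\Gamma_0=\{z_2=0\}$ and slips along the rough wall
$\Gamma_1^\e=\{z_2=\e h^\e(z_1)\}$, whose unit normal and tangent are $n$
and $\tau$:
\begin{equation}\label{bc}
u^\e=U_0(t)e_1,\quad \omega^\e=W_0(t)\quad\text{on }\Gamma_0,\qquad
u^\e\cdot n=\frac{\partial u^\e}{\partial n}\cdot\tau=\omega^\e=0
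\quad\text{on }\Gamma_1^\e.
\end{equation}
The values of $u^\e$ and $\omega^\e$ at $t=0$ are prescribed.

For Stokes flow, the Reynolds equation was justified by Bayada and Chambat, in
\cite{BC86} for smooth walls and in \cite{BC89} for rough ones. Problem
\eqref{system}--\eqref{bc} was treated by Boukrouche and Paoli \cite{BP}. Their
main theorem (Theorem 5.1 of \cite{BP}, completed by the other statements of
their Section 5) gives the two-scale limit of $(u^\e,\omega^\e,\e^2p^\e)$ in
terms of cell problems and a Reynolds equation. To prove it they bound the
pressure in $H^{-1}(0,T;L^2)$ and establish two-scale compactness in that space.
They then show, one variable at a time, that the limit pressure depends only on
$(t,z_1)$, and that it is $H^1$ in $z_1$. After a similar study of the other two
fields they pass to the limit. Later work on related micropolar models
\cite{PS,SG,BPS} also proceeds by extracting and identifying two-scale or
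unfolded limits of the solution. We know of no other proof for the present
problem.

We prove the same theorem without extracting any limit from the solution. Once
averaged against a function of time, \eqref{system} is a steady linear problem
up to an error $O(\sqrt\e)$. This linear problem is uniformly stable, and its
stability can be checked on test functions whose divergence is smaller than
their gradient by a factor $\e$. The limits of such functions are admissible in
the limit problem. Hence the solution of the limit problem leaves a small
residual, and the three fields converge together. The properties of the limit
pressure are read off from an explicit formula.

The tools are classical. Deducing convergence from stability and consistency is
the usual scheme for mixed finite elements \cite{GR}. Error estimates of this
kind were obtained by Wilkening \cite{Wi} for smooth thin channels, using stream
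functions, and by Lozinski \cite{Lo} for perforated domains. Testing with a
weakly convergent sequence to get strong convergence of a pressure is an idea of
Tartar \cite{Ta}, and integration in time is a standard way to handle an
unsteady pressure \cite{Te,Mi}. We treat the constraints with the Piola
transform, as is done for slip conditions in \cite{ANS} and for homogenization
in \cite{WP}. The change of variables, the energy argument and the cell problems
come from \cite{BP}, where several test functions are in effect Piola
transforms.

Section \ref{s2} sets up the weak formulation and, for completeness, solves it
for fixed $\e$. Section \ref{s3} contains the reduction to a steady problem
(Proposition \ref{steady}) and the stability estimate (Proposition
\ref{stab}). Section \ref{s4} relates the test functions of the original and
limit problems. In Section \ref{s5} we solve the limit problem (Proposition
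\ref{limit}) and prove the main result, Theorem \ref{main}. Section \ref{s6}
comments on the case of two rough walls. No result of \cite{BP} is used.

\section{Existence and uniqueness}\label{s2}

Let $\bt_L=\mathbb R/L\mathbb Z$ and $\bt=\mathbb R/\mathbb Z$. As in \cite{BP},
our standing assumptions are
\[
L/\e\in\mathbb N,\qquad h\in C^\infty(\bt_L\times\bt),\qquad h_m:=\min h>0,
\qquad U_0,W_0\in H^1(0,T).
\]
In particular $\e\le L$. Positive constants $c,C$ never depend on $\e$.

Through $y_1=z_1$, $y_2=z_2/(\e h^\e(z_1))$ we regard functions on $\Om^\e$ as
functions on $\Om=\bt_L\times(0,1)$. The fast variable is $\eta\in\bt$, and we
put $Y=(0,1)\times\bt$ and $X=\Om\times\bt=\bt_L\times Y$. We write
$\partial_1,\partial_2,\partial_\eta$ for the derivatives in $y_1,y_2,\eta$,
whereas \emph{$\dv$ and $\rot$ always refer to the physical variable $z$}. For
$G\in C(\overline X)$ let $S_\e G(y)=G(y,y_1/\e)$. If $G$ is smooth, then
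\begin{equation}\label{chain}
\e\partial_1S_\e G=S_\e(\partial_\eta G+\e\partial_1G),\qquad
\partial_2S_\e G=S_\e\partial_2G.
\end{equation}
The rescaled gradient is
\[
D_\e=\e\nabla_z=\Bigl(\e\partial_1-\frac{k_\e}{h^\e}\partial_2,\
\frac1{h^\e}\partial_2\Bigr),\qquad
k_\e=y_2\,\e\partial_1h^\e=S_\e(y_2\partial_\eta h+\e y_2\partial_1h).
\]
We denote by $\|\cdot\|$ the norm of $L^2(\Om)$ or $L^2(X)$, and set
\[
(w,w')_\e=\int_\Om w\cdot w'\,h^\e\,dy=\frac1\e\int_{\Om^\e}w\cdot w'\,dz,\qquad
|w|_\e=\|\e\partial_1w\|+\|\partial_2w\|.
\]
Let $L^2_{0,\e}$ be the space of $q\in L^2(\Om)$ with $(q,1)_\e=0$.

The Piola transform of a vector field $\varphi$ is
$P_\e\varphi=(h^\e\varphi_1,\ \varphi_2-k_\e\varphi_1)$. Since
$\partial_2k_\e=\e\partial_1h^\e$, the field $\Phi=P_\e\varphi$ satisfies
\begin{equation}\label{piola}
\e\partial_1\Phi_1+\partial_2\Phi_2=h^\e D_\e\cdot\varphi=\e h^\e\dv\varphi,
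\end{equation}
and $\varphi\cdot n=0$ on $\Gamma_1^\e$ means $\Phi_2=0$ at $y_2=1$. The
functions $h^\e$, $1/h^\e$, $k_\e$ and their images under $\e\partial_1$ and
$\partial_2$ are uniformly bounded. Hence, for $H^1$ functions vanishing at
$y_2=0$,
\begin{equation}\label{norms}
\|w\|\le\|\partial_2w\|,\qquad c|w|_\e\le\|D_\e w\|\le C|w|_\e,\qquad
|P_\e^{-1}\Phi|_\e\le C|\Phi|_\e.
\end{equation}

\begin{lemma}\label{inverse}
There is a linear map $q\mapsto\varphi$ from $L^2_{0,\e}$ to $H^1_0(\Om)^2$ such
that $\dv\varphi=q$ and $|\varphi|_\e\le C\|q\|$.
\end{lemma}

\begin{proof}
On the fixed rectangle $(0,L)\times(0,1)$, the divergence has a bounded linear
right inverse from the $L^2$ functions of mean zero to $(H^1_0)^2$
\cite[Chap.~I, Cor.~2.4]{GR}. It provides $B$ with
$\partial_1B_1+\partial_2B_2=h^\e q$ and $\|B\|_{H^1}\le C\|q\|$. Take
$\varphi=P_\e^{-1}(B_1,\e B_2)$ and use \eqref{piola} and \eqref{norms}.
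\end{proof}

To lift the boundary data, fix $\mathcal U,\mathcal W\in\mathcal D(-\infty,h_m)$
with $\mathcal U(0)=\mathcal W(0)=1$ and put
\[
\xi=\bigl(U_0(t)\,\mathcal U(hy_2)e_1,\ W_0(t)\,\mathcal W(hy_2)\bigr),\qquad
\xi^\e=S_\e\xi.
\]
The field $\xi^\e$ depends only on $(t,z_2/\e)$ and vanishes on $\Gamma_1^\e$.
Its velocity part is divergence free, and $\xi^\e$, $D_\e\xi^\e$ are uniformly
bounded. We write
\[
\bar u^\e=(u^\e,\omega^\e)=\bar v^\e+\xi^\e,\qquad \bar v^\e=(v^\e,Z^\e),\qquad
F^\e=\e^2(f^\e,g^\e).
\]
The space of test functions is
\[
V^\e=\{\Theta=(\varphi,\psi)\in H^1(\Om)^2\times H^1(\Om):\
\Theta=0\text{ at }y_2=0,\ \ (P_\e\varphi)_2=\psi=0\text{ at }y_2=1\}.
\]
These are Dirichlet conditions on the components of $(P_\e\varphi,\psi)$, so
$V^\e$ is the closure of its smooth elements, as in \cite{BP}. Let
$V^\e_{div}=\{\Theta\in V^\e:\dv\varphi=0\}$ and let $H^\e$ be the closure of
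$V^\e_{div}$ in $L^2(\Om)^3$. With $\mu=\nu+\nu_r$ and $\bar u=(u,\omega)$,
define
\begin{align*}
a_\e(\bar u,\Theta)&=\mu(D_\e u,D_\e\varphi)_\e+\alpha(D_\e\omega,D_\e\psi)_\e,\\
r_\e(\bar u,\Theta)&=((u\cdot D_\e)\bar u,\Theta)_\e
-2\nu_r(\e\rot\omega,\varphi)_\e-2\nu_r(\e\rot u,\psi)_\e
+4\nu_r\e(\omega,\psi)_\e.
\end{align*}
Multiplied by $\e$, the weak formulation of \eqref{system}--\eqref{bc} reads as
follows.

\medskip\noindent
{\bf Problem $(P^\e)$.} Find
$\bar v^\e\in C([0,T];L^2(\Om)^3)\cap L^2(0,T;V^\e_{div})$ and
$p^\e\in H^{-1}(0,T;L^2_{0,\e})$ such that $\bar v^\e(0)=\bar v_0^\e$ and, in
$\mathcal D'(0,T)$ for every $\Theta\in V^\e$,
\begin{equation}\label{weak}
\e^2\frac d{dt}(\bar u^\e,\Theta)_\e+a_\e(\bar u^\e,\Theta)
+\e r_\e(\bar u^\e,\Theta)-(\e^2p^\e,\dv\varphi)_\e=(F^\e,\Theta)_\e.
\end{equation}

By continuity a solution takes all its values in $H^\e$. The condition
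$\bar v_0^\e\in H^\e$ imposed below is therefore necessary.

\begin{lemma}\label{lower}
Let $\bar v\in V^\e_{div}$, $\bar u=\bar v+\xi^\e(t)$ and $\Theta\in V^\e$. Then
\begin{align}
|r_\e(\bar u,\bar v)|&\le C(1+|\bar v|_\e)\|\bar v\|,\label{r1}\\
|r_\e(\bar u,\Theta)|&\le
C\bigl(1+|\bar v|_\e+\e^{-1/2}\|\bar v\|\,|\bar v|_\e\bigr)|\Theta|_\e.\label{r2}
\end{align}
\end{lemma}

\begin{proof}
The last three terms of $r_\e(\bar u,\Theta)$ are bounded by
$C(1+|\bar v|_\e)\|\Theta\|$. As $\dv u=0$, $u\cdot n=0$ on $\Gamma_1^\e$ and
$\Theta=0$ on $\Gamma_0$, we have
\begin{equation}\label{skew}
((u\cdot D_\e)w,\Theta)_\e=-((u\cdot D_\e)\Theta,w)_\e\qquad
\text{for all }w\in H^1(\Om)^3.
\end{equation}
For $\Theta=\bar v$ the convective term thus reduces to
$((u\cdot D_\e)\xi^\e,\bar v)_\e$, which proves \eqref{r1}. For general $\Theta$
it is bounded by $C\|\bar u\|_{L^4(\Om)}^2|\Theta|_\e$. Then \eqref{r2} follows
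from Ladyzhenskaya's inequality: if $w\in H^1(\Om)$ vanishes at $y_2=0$,
\begin{equation}\label{lady}
\begin{aligned}
\int_\Om w^4\,dy&\le\int_0^1\sup_{y_1}w^2\,dy_2\int_0^L\sup_{y_2}w^2\,dy_1\\
&\le\bigl(L^{-1}\|w\|^2+2\|w\|\|\partial_1w\|\bigr)\,2\|w\|\|\partial_2w\|
\le C\e^{-1}\|w\|^2|w|_\e^2.
\end{aligned}
\end{equation}
\end{proof}

\begin{theorem}\label{exist}
For $F^\e\in L^2((0,T)\times\Om)^3$ and $\bar v_0^\e\in H^\e$, problem $(P^\e)$
has exactly one solution, and
\begin{equation}\label{energy}
\e^2\sup_{[0,T]}\|\bar v^\e\|^2+\int_0^T|\bar v^\e|_\e^2\,dt\le
C\Bigl(1+\e^2\|\bar v_0^\e\|^2+\int_0^T\|F^\e\|^2\,dt\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
We follow the usual argument for the plane Navier--Stokes equations. It uses the
following facts \cite[Chap.~III, Lemma~1.2 and Thm.~2.1]{Te}, which apply because
$V^\e_{div}$ is densely and compactly embedded in $H^\e$. The space
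\[
\mathcal E=\{w\in L^2(0,T;V^\e_{div}):\partial_tw\in L^2(0,T;(V^\e_{div})')\}
\]
embeds continuously in $C([0,T];H^\e)$ and compactly in $L^2(0,T;H^\e)$, and its
elements satisfy $\frac d{dt}(w,w)_\e=2\langle\partial_tw,w\rangle$.

\emph{Existence.} Restrict \eqref{weak} to $\Theta\in V^\e_{div}$, which removes
the pressure. Let $\bar v$ be a Galerkin approximation built on the eigenvectors
of $a_\e$ in $H^\e$, with the projection of $\bar v_0^\e$ as initial value.
Testing with $\bar v$ and using \eqref{r1} gives
\begin{align*}
\frac{\e^2}2\frac d{dt}(\bar v,\bar v)_\e+a_\e(\bar v,\bar v)
&=(F^\e-\e^2\partial_t\xi^\e,\bar v)_\e-a_\e(\xi^\e,\bar v)
-\e r_\e(\bar v+\xi^\e,\bar v)\\
&\le C\bigl(1+|U_0'|+|W_0'|+\|F^\e\|+\e\|\bar v\|\bigr)|\bar v|_\e.
\end{align*}
Young's inequality and Gronwall's lemma, applied to $\e^2(\bar v,\bar v)_\e$,
yield \eqref{energy} for $\bar v$. The Galerkin projections are orthogonal for
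$a_\e$ too, so by \eqref{r2} the approximations are bounded in $\mathcal E$ for
fixed $\e$. A subsequence converges weakly in $\mathcal E$, hence strongly in
$L^2(0,T;H^\e)$ and, by \eqref{lady}, in $L^2(0,T;L^4(\Om)^3)$. With
\eqref{skew} this suffices to pass to the limit. The limit $\bar v^\e$ satisfies
the restricted equation, the initial condition and \eqref{energy}.

\emph{Uniqueness.} By \eqref{r2} every solution lies in $\mathcal E$. Let
$\bar d=(d,d_3)$ be the difference of two solutions, and test the difference of
their equations with $\bar d$. By \eqref{skew} the convective terms leave only
$((d\cdot D_\e)\bar u^\e,\bar d)_\e$, where $\bar u^\e$ is one of the two. So
\eqref{lady} gives
\[
\frac{\e^2}2\frac d{dt}(\bar d,\bar d)_\e+c|\bar d|_\e^2\le
C(1+|\bar v^\e|_\e)\|\bar d\|\,|\bar d|_\e,
\]
and $\bar d=0$ by Young's inequality and Gronwall's lemma.

\emph{Pressure.} The functional
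\[
\Lambda_t(\Theta)=\e^2(\bar u^\e(t)-\bar u^\e(0),\Theta)_\e+\int_0^t
\bigl[a_\e(\bar u^\e,\Theta)+\e r_\e(\bar u^\e,\Theta)-(F^\e,\Theta)_\e\bigr]ds
\]
is continuous in $t$ with values in $(V^\e)'$. It vanishes on the kernel of the
map $\Theta\mapsto\dv\varphi$ from $V^\e$ to $L^2_{0,\e}$. By Lemma
\ref{inverse}, $\Lambda_t(\Theta)=(\Pi(t),\dv\varphi)_\e$ for some
$\Pi\in C([0,T];L^2_{0,\e})$. Then $p^\e=\e^{-2}\partial_t\Pi$ satisfies
\eqref{weak}. It is unique by the same lemma.
\end{proof}

\section{Uniform a priori estimates}\label{s3}

From now on the data satisfy the assumptions of \cite{BP}:
\begin{equation}\label{data}
\bar v_0^\e\in H^\e,\qquad \e\|\bar v_0^\e\|\le C,\qquad
F^\e=S_\e F\quad\text{with }F=(f,g)\in C([0,T]\times\overline X)^3.
\end{equation}
For $\theta\in\mathcal D(0,T)$ we write $w_\theta=\int_0^Tw\,\theta\,dt$. For the
pressure this is a duality pairing, and $p^\e_\theta\in L^2_{0,\e}$. These
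averages almost solve a steady linear problem.

\begin{proposition}\label{steady}
For each $\theta\in\mathcal D(0,T)$ there is $C_\theta$, independent of $\e$,
such that
\[
\bigl|a_\e(\bar u^\e_\theta,\Theta)-(\e^2p^\e_\theta,\dv\varphi)_\e
-(S_\e F_\theta,\Theta)_\e\bigr|\le C_\theta\sqrt\e\,|\Theta|_\e
\qquad\text{for all }\Theta\in V^\e.
\]
\end{proposition}

\begin{proof}
By \eqref{weak} the quantity to be estimated is
$\int_0^T[\e^2(\bar u^\e,\Theta)_\e\theta'-\e r_\e(\bar u^\e,\Theta)\theta]\,dt$.
By \eqref{norms} and \eqref{r2} its modulus is at most
$C_\theta\sqrt\e\,|\Theta|_\e\int_0^T(1+|\bar v^\e|_\e^2)\,dt$. The last integral
is bounded by \eqref{energy} and \eqref{data}.
\end{proof}

The steady problem is uniformly stable. A bound on $|\Theta|_\e$ alone controls
only $\e\dv\varphi$, so the essential feature of the next statement is that it
involves only test functions with $\|\dv\varphi\|\le1$. Put
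\[
K^\e=\{\Theta\in V^\e:\ |\Theta|_\e+\|\dv\varphi\|\le1\}.
\]

\begin{proposition}\label{stab}
For all $e\in V^\e_{div}$ and $q\in L^2(\Om)$,
\[
|e|_\e+\|q\|\le C\bigl(\rho+|(q,1)_\e|\bigr),\qquad\text{where}\quad
\rho=\sup_{\Theta\in K^\e}\bigl[a_\e(e,\Theta)-(q,\dv\varphi)_\e\bigr].
\]
\end{proposition}

\begin{proof}
Taking $\Theta$ proportional to $e$ gives $|e|_\e\le C\rho$. Let
$\tilde q=q-(q,1)_\e/(1,1)_\e$, and let $\varphi$ be the field with
$\dv\varphi=\tilde q$ given by Lemma \ref{inverse}. Taking $\Theta$ proportional
to $(-\varphi,0)$ gives
\[
h_m\|\tilde q\|^2\le(q,\dv\varphi)_\e\le C(\rho+|e|_\e)\|\tilde q\|.\qedhere
\]
\end{proof}

\section{Two-scale properties of the test functions}\label{s4}

For $G\in C(\overline\Om\times\bt^2)$ we have the mean value property
\begin{equation}\label{mean}
\lim_{\e\to0}\int_\Om G(y,y/\e)\,dy=\int_{\Om\times\bt^2}G.
\end{equation}
This is the Riemann--Lebesgue lemma if $G$ is a trigonometric polynomial in the
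fast variables, and the general case follows by uniform approximation.

A bounded sequence $w_\e$ in $L^2(\Om)$ two-scale converges to $w\in L^2(X)$,
written $w_\e\toH w$, if $\int_\Om w_\e\,S_\e G\to\int_Xw\,G$ for all
$G\in C(\overline X)$. The compactness theorem of Nguetseng and Allaire
\cite{Ng,Al} states that if $\|w_\e\|\le1$, then a subsequence two-scale
converges to some $w$ with $\|w\|\le1$. (The functionals
$G\mapsto\int_\Om w_\e S_\e G$ have a weak-$*$ convergent subsequence on
$C(\overline X)$. Its limit is bounded by $\lim\|S_\e G\|=\|G\|$, and Riesz's
theorem applies.) From the definition,
\begin{equation}\label{product}
w_\e\toH w,\quad G\in C(\overline X),\quad \|G_\e-S_\e G\|_{L^\infty}\to0
\quad\Longrightarrow\quad G_\e w_\e\toH Gw.
\end{equation}

The limit counterparts of $k_\e$, $D_\e$, $P_\e$ and $|\cdot|_\e$ are
$k=y_2\partial_\eta h$ and
\[
D=\Bigl(\partial_\eta-\frac kh\partial_2,\ \frac1h\partial_2\Bigr),\qquad
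P\varphi=(h\varphi_1,\ \varphi_2-k\varphi_1),\qquad
|w|_0=\|\partial_\eta w\|+\|\partial_2w\|.
\]
As in \eqref{piola}, $\Phi=P\varphi$ satisfies
$\partial_\eta\Phi_1+\partial_2\Phi_2=hD\cdot\varphi$. For $y_1\in\bt_L$ let
\[
V_{y_1}=\{\varphi\in H^1(Y)^2:\ D\cdot\varphi=0,\ \ \varphi=0\text{ at }y_2=0,
\ \ (P\varphi)_2=0\text{ at }y_2=1\},
\]
and let
\[
V=\{\Theta\in L^2(\bt_L;H^1(Y))^3:\
\Theta(y_1,\cdot)\in V_{y_1}\times H^1_0(Y)\text{ for a.e. }y_1\},
\]
with the norm $|\cdot|_0$. Functions in $H^1_0(Y)$ are periodic in $\eta$ and
vanish at $y_2=0$ and $y_2=1$. The \emph{flux} of $\Theta=(\varphi,\psi)$ is
$Q[\varphi](y_1)=\int_Yh\varphi_1\,dy_2\,d\eta$.

\begin{lemma}\label{compact}
Let $\Theta_\e\in K^\e$ along a sequence $\e\to0$. There are a subsequence and
$\Theta\in V$, with $|\Theta|_0\le2$, such that $\Theta_\e\toH\Theta$ and
$D_\e\Theta_\e\toH D\Theta$.
\end{lemma}

\begin{proof}
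Extract two-scale limits of $\Theta_\e$, $\e\partial_1\Theta_\e$ and
$\partial_2\Theta_\e$, and call the first one $\Theta$. Integrate by parts
against $S_\e G$, with $G$ smooth and zero near $y_2=0$ and $y_2=1$. By
\eqref{chain}, the other two limits are $\partial_\eta\Theta$ and
$\partial_2\Theta$. Now \eqref{product} gives $D_\e\Theta_\e\toH D\Theta$. Since
$\|D_\e\cdot\varphi_\e\|=\e\|\dv\varphi_\e\|\le\e$, we get $D\cdot\varphi=0$.

A function $w$ with $w,\partial_2w\in L^2$ vanishes at one end of the interval
$0<y_2<1$ if and only if $\int(G\partial_2w+w\partial_2G)=0$ for all smooth $G$
vanishing at the other end. This condition passes to two-scale limits because
$S_\e$ commutes with $\partial_2$. Apply it to the components of
$(P_\e\varphi_\e,\psi_\e)$. By \eqref{product} they converge to those of
$(P\varphi,\psi)$, together with their $y_2$-derivatives. Hence $\Theta\in V$.
\end{proof}

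\begin{lemma}\label{approx}
Smooth fields are dense in $V$ and in each $V_{y_1}$. If $\Theta\in V$ has
constant flux and $\delta>0$, there are $\zeta,\zeta'\in C^\infty(\overline X)^3$
such that $\zeta\in V$, $|\Theta-\zeta|_0\le\delta$ and
\[
\zeta_\e:=S_\e(\zeta+\e\zeta')\in V^\e_{div}\qquad\text{for all }\e.
\]
\end{lemma}

\begin{proof}
For $(\varphi,\psi)\in V$ introduce the stream function
$\sigma=\int_0^{y_2}h\varphi_1$. The constraints give
$P\varphi=(\partial_2\sigma,-\partial_\eta\sigma)$, and therefore
\[
\sigma\in L^2(\bt_L;H^2(Y)),\qquad \sigma=\partial_2\sigma=0\text{ at }y_2=0,
\qquad\partial_\eta\sigma=0\text{ at }y_2=1.
\]
Conversely, every such $\sigma$ defines an admissible $\varphi$, whose flux is
$\sigma|_{y_2=1}$. Truncate the Fourier series of $\sigma$ and $\psi$ in
$(y_1,\eta)$. Approximate each remaining coefficient, in $H^2(0,1)$ or
$H^1(0,1)$ respectively, by a polynomial with the same values at $0$ and $1$
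and, for $\sigma$, the same derivative at $0$. These operations preserve the
boundary conditions, and a constant flux stays constant. This proves density in
$V$, and in $V_{y_1}$ if $y_1$ is frozen.

If the flux is constant, we obtain an approximation
$\zeta=(P^{-1}(\partial_2\sigma,-\partial_\eta\sigma),\psi)$ in which $\sigma$
and $\psi$ are now smooth and $\sigma$ is constant at $y_2=1$. Set
\[
\zeta_\e=\bigl(P_\e^{-1}(\partial_2S_\e\sigma,\,-\e\partial_1S_\e\sigma),\
S_\e\psi\bigr).
\]
This field satisfies the boundary conditions, and it is divergence free by
\eqref{piola}. By \eqref{chain} it equals $S_\e(\zeta+\e\zeta')$ with
$\zeta'=(0,\ y_2h^{-1}\partial_1h\,\partial_2\sigma-\partial_1\sigma,\ 0)$.
\end{proof}

The density statement shows that $V$ and $V_{y_1}$ are the spaces
$V_{div}\times H^1_{0,\sharp}$ and $V_{y_1,div}$ of \cite{BP}, which are defined
there as closures of smooth fields.

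\section{The limit problem}\label{s5}

Put $(w,w')_0=\int_Xh\,w\cdot w'$ and
$a(\bar u,\Theta)=\mu(Du,D\varphi)_0+\alpha(D\omega,D\psi)_0$. In the following
problem $t\in[0,T]$ is a parameter.

\medskip\noindent
{\bf Problem $(P^0)$.} Find $\bar v^0=(v^0,Z^0)\in V$ with constant flux, and
$p^0\in H^1(\bt_L)$ with $(p^0,1)_0=0$, such that
\begin{equation}\label{P0}
a(\bar v^0+\xi,\Theta)+(\partial_1p^0,\varphi_1)_0=(F,\Theta)_0
\qquad\text{for all }\Theta=(\varphi,\psi)\in V.
\end{equation}

For fixed $y_1$, the form $a_{y_1}(w,w')=\int_Yh\,Dw\cdot Dw'$ is bounded and
coercive on the $H^1(Y)$ functions that vanish at $y_2=0$, uniformly in $y_1$.
Indeed, $D$ is obtained from $(\partial_\eta,\partial_2)$ by a bounded matrix
with bounded inverse. The Lax--Milgram theorem gives unique
$w^1,w^2,w^3\in V_{y_1}$ and $z^1,z^2\in H^1_0(Y)$ such that
\begin{equation}\label{cell}
\begin{gathered}
\mu a_{y_1}(w^1,\varphi)=-Q[\varphi],\qquad
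a_{y_1}(w^2+\mathcal U(hy_2)e_1,\varphi)=0,\qquad
\mu a_{y_1}(w^3,\varphi)=\int_Yhf\cdot\varphi,\\
a_{y_1}(z^1+\mathcal W(hy_2),\psi)=0,\qquad
\alpha a_{y_1}(z^2,\psi)=\int_Yhg\psi
\end{gathered}
\end{equation}
for all $\varphi\in V_{y_1}$ and $\psi\in H^1_0(Y)$. In the unknown $P\varphi$,
the space $V_{y_1}$ becomes independent of $y_1$, and the forms depend
continuously in norm on $(t,y_1)$. The five solutions are therefore continuous
in $(t,y_1)$ with values in $H^1(Y)$. We set
\[
A(y_1)=\mu a_{y_1}(w^1,w^1),\qquad b(t,y_1)=\mu a_{y_1}(w^1,U_0w^2+w^3).
\]

\begin{proposition}\label{limit}
For each $t$, the Reynolds equation
\begin{equation}\label{reynolds}
\int_0^L(A\,\partial_1p^0+b)\,\chi'\,dy_1=0\quad
\text{for all }\chi\in H^1(\bt_L),\qquad (p^0,1)_0=0,
\end{equation}
has a unique solution $p^0\in H^1(\bt_L)$. Together with
\begin{equation}\label{formula}
v^0=\partial_1p^0\,w^1+U_0w^2+w^3,\qquad Z^0=W_0z^1+z^2,
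\end{equation}
it forms the unique solution of $(P^0)$. Moreover $\bar v^0\in C([0,T];V)$ and
$p^0\in C([0,T];C^1(\bt_L))$.
\end{proposition}

\begin{proof}
The field $P^{-1}(y_2,0)\in V_{y_1}$ has flux $1/2$. Hence $w^1\ne0$, and the
continuous function $A$ is positive. Equation \eqref{reynolds} says that
$A\partial_1p^0+b$ is a constant $\lambda(t)$, which periodicity determines:
\[
\partial_1p^0=\frac{\lambda-b}A,\qquad
\lambda=\Bigl(\int_0^L\frac{dy_1}A\Bigr)^{-1}\int_0^L\frac bA\,dy_1.
\]
With the normalization, this gives a unique $p^0$ and the stated continuity.
Combining the equations \eqref{cell} and integrating in $y_1$ gives \eqref{P0}.
The first of them, with $\varphi=v^0$, gives
$Q[v^0]=-(A\partial_1p^0+b)=-\lambda$, so the flux is constant.

Let $(\bar v,p)$ be the difference of two solutions of $(P^0)$. Its flux is
constant, so $(\partial_1p,v_1)_0=\int_0^LQ[v]\,\partial_1p\,dy_1=0$, and the
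choice $\Theta=\bar v$ gives $\bar v=0$. The choice
$\Theta=(\partial_1p\,w^1,0)$ then gives $\int_0^LA|\partial_1p|^2dy_1=0$,
so $p=0$.
\end{proof}

Applied to time averages, the last argument also gives uniqueness in the class
$L^2(0,T;V)\times H^{-1}(0,T;H^1(\bt_L))$. We can now prove the main result.

\begin{theorem}\label{main}
Assume \eqref{data}. Let $(\bar v^\e,p^\e)$ be the solution of $(P^\e)$, and let
$(\bar v^0,p^0)$ be the solution of $(P^0)$, given by
\eqref{cell}--\eqref{formula}. Let $(w^\e,w^0)$ be any of the pairs
\[
(\bar v^\e,\bar v^0),\qquad(\e\partial_1\bar v^\e,\partial_\eta\bar v^0),\qquad
(\partial_2\bar v^\e,\partial_2\bar v^0),\qquad(\e^2p^\e,p^0).
\]
Then the whole family $w^\e$ two-scale converges to $w^0$ in the time-dependent
sense: for all $\theta\in\mathcal D(0,T)$ and
$G\in C(\overline\Om\times\bt^2)$,
\begin{equation}\label{conv}
\lim_{\e\to0}\int_\Om w^\e_\theta(y)\,G(y,y/\e)\,dy
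=\int_{\Om\times\bt^2}w^0_\theta(y,\eta_1)\,G(y,\eta_1,\eta_2)\,
dy\,d\eta_1\,d\eta_2.
\end{equation}
In addition, $\e^2p^\e_\theta\to p^0_\theta$ strongly in $L^2(\Om)$.
\end{theorem}

\begin{proof}
Fix $\theta$ and $\delta>0$. The field $\bar v^0_\theta\in V$ has constant flux.
Let $\zeta$ and $\zeta_\e$ be its approximations from Lemma \ref{approx}, and put
\[
e_\e=\bar v^\e_\theta-\zeta_\e\in V^\e_{div},\qquad
q_\e=\e^2p^\e_\theta-p^0_\theta,\qquad
R_\e(\Theta)=a_\e(e_\e,\Theta)-(q_\e,\dv\varphi)_\e.
\]
We claim that $\rho_\e=\sup_{K^\e}R_\e$ satisfies
\begin{equation}\label{residual}
\limsup_{\e\to0}\rho_\e\le C\delta,
\end{equation}
where, here and below, $C$ does not depend on $\delta$.

Since $p^0_\theta$ is a periodic function of $z_1$ alone, Green's formula in
$\Om^\e$ gives
$(p^0_\theta,\dv\varphi)_\e=-(\partial_1p^0_\theta,\varphi_1)_\e$ on $V^\e$. By
Proposition \ref{steady} we thus have, uniformly for $\Theta\in K^\e$,
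\begin{equation}\label{R}
R_\e(\Theta)=(S_\e F_\theta,\Theta)_\e-(\partial_1p^0_\theta,\varphi_1)_\e
-a_\e(\zeta_\e+S_\e\xi_\theta,\Theta)+O(\sqrt\e).
\end{equation}
The three explicit terms no longer involve the solution of $(P^\e)$. Choose a
sequence $\e\to0$ and $\Theta_\e\in K^\e$ such that
$R_\e(\Theta_\e)\to\limsup\rho_\e$. Pass to a subsequence with limit
$\Theta\in V$ as in Lemma \ref{compact}. The functions $F_\theta$ and
$\partial_1p^0_\theta$ are continuous, and by \eqref{chain}
\[
D_\e(\zeta_\e+S_\e\xi_\theta)-S_\e D(\zeta+\xi_\theta)\to0
\quad\text{uniformly on }\Om.
\]
We can therefore pass to the limit in each term of \eqref{R}. Using \eqref{P0}
averaged against $\theta$, we find
\[
\limsup_{\e\to0}\rho_\e
=(F_\theta,\Theta)_0-(\partial_1p^0_\theta,\varphi_1)_0-a(\zeta+\xi_\theta,\Theta)
=a(\bar v^0_\theta-\zeta,\Theta)\le C\delta.
\]
This proves \eqref{residual}.

By \eqref{mean}, $(q_\e,1)_\e=-(p^0_\theta,1)_\e\to-(p^0_\theta,1)_0=0$.
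Proposition \ref{stab} now gives
\begin{equation}\label{strong}
\limsup_{\e\to0}\bigl(|\bar v^\e_\theta-\zeta_\e|_\e
+\|\e^2p^\e_\theta-p^0_\theta\|\bigr)\le C\delta.
\end{equation}
As $\delta$ is arbitrary, $\e^2p^\e_\theta\to p^0_\theta$ in $L^2(\Om)$. Finally,
let $\hat w$ be $\zeta$, $\partial_\eta\zeta$, $\partial_2\zeta$ or
$p^0_\theta$, according to the pair considered. This function is continuous and
$\|w^0_\theta-\hat w\|\le\delta$. By \eqref{strong}, \eqref{chain} and
\eqref{norms}, $\limsup\|w^\e_\theta-S_\e\hat w\|\le C\delta$. Applying
\eqref{mean} to $\hat wG$ and letting $\delta\to0$ gives \eqref{conv}.
\end{proof}

\begin{remark}
Identity \eqref{P0}, integrated against $\theta$, is the limit problem of
\cite[Theorem~5.1]{BP}; the first component of $D$ is written
$\bar b\cdot\nabla$ there. Formulas \eqref{cell}--\eqref{formula} and the
convergence of the whole family are the remaining results of
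\cite[Section~5]{BP}. We have corrected four misprints of the arXiv version. The
pressure term on the left of \eqref{P0} has a plus sign, in agreement with the
formula for $v^0$ given there. The last theorem of that section should have
$\e^2p^\e$ in place of $\e p^\e$. The slip condition in $V_{y_1}$ involves
$\partial_\eta h$ rather than $\partial_1h$. The problem for $w^3$ involves
$f\cdot\varphi$ rather than $f\varphi_1$.
\end{remark}

\section{Concluding remarks}\label{s6}

Estimate \eqref{strong} is a strong convergence statement for the time averages
of the rescaled gradients as well as of the pressure. By \eqref{conv}, the
correctors depending on $y_2/\e$ that are introduced in \cite[Section~4]{BP} are
zero. On the other hand, the argument gives no rate of convergence, and we do not
claim strong convergence before averaging in time.

The geometry enters through the identity $\partial_2k_\e=\e\partial_1h^\e$, so
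the proof also covers the extension outlined in \cite[Section~6]{BP}. There the
lower wall is $z_2=-\e\beta(z_1)h^\e(z_1)$, with $0\le\beta\in C^\infty(\bt_L)$,
and $\mathcal U=\mathcal W=1$ on $(-\infty,0]$. Define $y_2\in(0,1)$ by
\[
z_2=\e S_\e\gamma,\qquad\gamma=\bigl((1+\beta)y_2-\beta\bigr)h.
\]
Replace $h$, $k$, $k_\e$ by $\partial_2\gamma$, $\partial_\eta\gamma$,
$\e\partial_1S_\e\gamma$, and replace the argument $hy_2$ of $\mathcal U$ and
$\mathcal W$ by $\gamma$. In $\zeta'$, replace $y_2\partial_1h$ by
$\partial_1\gamma$. Then \eqref{piola} still holds. So does \eqref{skew}, because
the test functions vanish on the lower wall. The other steps are unchanged.

\end{document}
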